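\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\title{The cube of a Hamilton cycle in digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Treglown asked whether minimum semi-degree $\frac{k}{k+1}n$ forces the $k$th power of a Hamilton cycle in an $n$-vertex digraph. This is the directed form of the P\'osa--Seymour conjecture. We give an asymptotic answer for cubes: minimum semi-degree $(3/4+o(1))n$ forces the cube of a Hamilton cycle, and the constant $3/4$ is optimal. The corresponding statement for squares follows. We also determine asymptotically the minimum total degree that forces an almost spanning collection of boundedly many squares, or cubes, of directed paths.
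\end{abstract}

\maketitle

\section{Introduction}

The \emph{$k$th power} of a cycle joins every two vertices at distance at most $k$ along the cycle. For $k=2$ and $k=3$ it is called the \emph{square} and the \emph{cube}. Extending Dirac's theorem, P\'osa (for $k=2$) and Seymour~\cite{seymour} conjectured that an $n$-vertex graph of minimum degree at least $\frac{k}{k+1}n$ contains the $k$th power of a Hamilton cycle. Koml\'os, S\'ark\"ozy and Szemer\'edi~\cite{kss} proved this for large $n$. This paper concerns the same problem in digraphs.

\subsection{Minimum semi-degree conditions}
Our digraphs have no loops, and at most one edge in each direction between two vertices. The \emph{$k$th power of a Hamilton cycle} in a digraph is a cyclic ordering of all the vertices in which each vertex sends an edge to each of the next $k$. The \emph{minimum semi-degree} $\delta^0(G)$ is the smallest indegree or outdegree in $G$. The \emph{minimum total degree} $\delta(G)$ is the smallest value of $d^+(v)+d^-(v)$.

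By a theorem of Ghouila-Houri~\cite{GH}, the condition $\delta^0(G)\ge n/2$ forces a Hamilton cycle. The following question goes back to Treglown~\cite{treg}, and is Question~1.2 in the paper of DeBiasio, Han, Lo, Molla, Piga and Treglown~\cite{DHLMPT}.

\begin{question}\label{ques}
Must an $n$-vertex digraph $G$ with $\delta^0(G)\ge\frac{k}{k+1}n$ contain the $k$th power of a Hamilton cycle?
\end{question}

For large $n$ divisible by $k+1$, this degree condition is known to force a factor of any given tournament on $k+1$ vertices~\cite{tregHS}; see also~\cite{CDKM,CDMT}. Powers of Hamilton cycles in tournaments are also well understood~\cite{BH,DMS}. However, the authors of~\cite{DHLMPT} report no progress on Question~\ref{ques}, and Wang, Wei and Yan~\cite{WWY} list it as open even for $k=2$. Our main result settles the case $k=3$ asymptotically.

\begin{theorem}\label{thm:main}
For every $\eta>0$ there is $n_0\in\mathbb N$ such that every digraph $G$ on $n\ge n_0$ vertices with
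\[
\delta^0(G)\ge\Big(\frac34+\eta\Big)n
\]
contains the cube of a Hamilton cycle.
\end{theorem}

The statement for cubes implies the one for squares.

\begin{corollary}\label{cor:square}
For every $\eta>0$, every sufficiently large $n$-vertex digraph $G$ with $\delta^0(G)\ge(2/3+\eta)n$ contains the square of a Hamilton cycle.
\end{corollary}

We do not remove the error term $\eta n$, and we do not resolve Question~\ref{ques} for $k\ge4$.

\subsection{Minimum total degree conditions}
It is conjectured in~\cite{DHLMPT} that the total degree threshold for the $k$th power of a Hamilton cycle is $2(1-\frac1{k+3})n+O(1)$. The case $k=2$ was proved asymptotically there, and exactly for large $n$ in~\cite{WWY}. The extremal example for this conjecture fails for reasons of connectivity, and the authors of~\cite{DHLMPT} expect that a smaller degree suffices once connectivity is no longer an issue. Their almost covering lemma shows that total degree $2(1-\frac1{k+2}+o(1))n$ forces boundedly many disjoint $k$th powers of paths covering almost all vertices. For squares and cubes we obtain the optimal constant.

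\begin{theorem}\label{thm:cover}
Let $k\in\{2,3\}$ and $\eta>0$. There are $n_0,T\in\mathbb N$ such that every digraph $G$ on $n\ge n_0$ vertices with
\[
\delta(G)\ge\Big(\frac{2k}{k+1}+\eta\Big)n
\]
contains at most $T$ vertex-disjoint $k$th powers of directed paths that together cover at least $(1-\eta)n$ vertices.
\end{theorem}

Section~\ref{sec:overview} outlines the proofs and Section~\ref{sec:ex} shows that the constants are optimal. Section~\ref{sec:reg} contains the regularity tools. Theorem~\ref{thm:cover} is proved in Section~\ref{sec:cover}, and the absorbing and connecting lemmas in Section~\ref{sec:con}. These are combined in Section~\ref{sec:proof}. Section~\ref{sec:conc} discusses what remains open.

\subsection*{Notation}
We write $xy$ for the edge directed from $x$ to $y$, and $N^+(x)$, $N^-(x)$ for the out- and in-neighborhood of $x$. A \emph{$k$-walk} is a sequence $v_1v_2\dots$ such that $v_iv_j$ is an edge whenever $1\le j-i\le k$. Its \emph{length} is its number of terms, and it is a \emph{$k$-path} if the terms are distinct. A \emph{closed $k$-walk} is a finite non-empty sequence whose periodic extension is a $k$-walk. An \emph{ordered triangle} is a $3$-walk of length three.

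We abbreviate $X\cup\{x\}$ to $X+x$ and $X\setminus\{x\}$ to $X-x$. The indicator vector of $X$ is $\one_X$, and $|y|$ is the sum of the entries of a non-negative vector $y$. Constants in a hierarchy $a\ll b$ are chosen from right to left, and we ignore rounding where it is harmless.

\section{Overview of the proofs}\label{sec:overview}

Like~\cite{DHLMPT}, we use the connecting--absorbing method of R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}. It requires an almost covering lemma, an absorbing lemma and a connecting lemma. Absorbers can be found greedily. The other two lemmas are reduced to exact statements about walks in finite digraphs, in the spirit of the Hamilton frameworks of Lang and Sanhueza-Matamala~\cite{LS}. These two statements are the new part of the proof.

\begin{itemize}
\item \textbf{Almost covering.} We show that the vertex set has a perfect fractional cover by closed $3$-walks, allowing these walks to be long. If it has none, linear programming duality gives a weight function on the vertices. We then maximize a one-parameter family of quadratic functions over vectors whose support avoids two small configurations. A vertex outside the support at which the gradient is positive completes one of these configurations, and this leads to a closed walk that contradicts the choice of the weights.
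\item \textbf{Connecting.} Suppose that some ordered triangle cannot be reached from another. We assign a value in $[-1,1]$ to each edge so that, at every vertex, the outgoing edges have larger total value than the incoming edges. Summing over the vertices gives a contradiction. The tightest case needs an integrality property of covers by pairs of sets with no edge from the first to the second.
\end{itemize}

\section{The extremal example}\label{sec:ex}

The usual example for graphs shows that the constants in our results cannot be lowered.

\begin{proposition}
Let $k\in\mathbb N$ and $0<\gamma<1/2$. For large $n$ there is an $n$-vertex digraph $G$ with $\delta^0(G)=\delta(G)/2=(\frac k{k+1}-\gamma)n$ in which any $T$ disjoint $k$-paths miss at least $\gamma n-T$ vertices.
\end{proposition}

\begin{proof}
Delete from the complete digraph all edges inside a set $A$ of size $(\frac1{k+1}+\gamma)n$. On a $k$-path, two vertices of $A$ are separated by at least $k$ vertices outside $A$. So $T$ disjoint $k$-paths contain at most $(n-|A|)/k+T\le|A|-\gamma n+T$ vertices of $A$.
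\end{proof}

\section{The regularity lemma and related results}\label{sec:reg}

For disjoint vertex sets $A,B$, let $d(A,B)$ be the number of edges from $A$ to $B$ divided by $|A||B|$. The pair $(A,B)$ is \emph{$\eps$-regular} if $|d(A',B')-d(A,B)|<\eps$ for all $A'\subseteq A$ and $B'\subseteq B$ with $|A'|>\eps|A|$ and $|B'|>\eps|B|$. We use the following standard form of the regularity lemma of Alon and Shapira~\cite{AS}; see~\cite[Lemma~4.1 and Proposition~4.2]{DHLMPT}.

\begin{lemma}\label{lem:reg}
For $0<2\eps\le d\le1$ and $t_0\in\mathbb N$ there are $T,n_0\in\mathbb N$ with the following property. Let $G$ be a digraph on $n\ge n_0$ vertices with $\delta(G)\ge\alpha n$. Then there are a spanning subdigraph $G'$ of $G$, disjoint vertex sets $V_1,\dots,V_t$ of equal size with $t_0<t<T$, and a digraph $R$ on $[t]$ such that
\begin{enumerate}[label={\rm(\alph*)}]
\item the sets $V_i$ cover at least $(1-\eps)n$ vertices;
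\item $\delta(R)\ge(\alpha-4d)t$;
\item for each $ij\in E(R)$, the pair $(V_i,V_j)$ is $\eps$-regular in $G'$ with density at least $d$.
\end{enumerate}
\end{lemma}

Walks in $R$ can be turned into paths in $G$ greedily.

\begin{lemma}\label{lem:embed}
Let $1/m\ll\eps\ll d,\xi,1/k$. Suppose that $V_1,\dots,V_t$ are disjoint sets of size $m$ satisfying Lemma~\ref{lem:reg}(c). Let $W_1,\dots,W_p$ be $k$-walks in $R$ that together visit each vertex at most $(1-\xi)m$ times. Then $G'$ contains disjoint $k$-paths of the same lengths as $W_1,\dots,W_p$.
\end{lemma}

\begin{proof}
Embed the walks one after another, each from left to right. Position $j$ of the current walk has a candidate set $Z_j$. It is created just before position $\max\{1,j-k\}$ is embedded, and initially consists of all unused vertices in the appropriate set $V_i$. So it starts with at least $\xi m$ vertices.

To embed position $i$, choose an unused $v\in Z_i$ that has at least $d|Z_j|/2$ out-neighbors in $Z_j$ for each position $j$ with $i<j\le i+k$. Replace each such $Z_j$ by $Z_j\cap N^+(v)$. Every candidate set keeps at least $(d/2)^k\xi m$ vertices. By regularity, at most $k\eps m$ vertices of $Z_i$ fail the degree requirement, and at most $k$ have been used since $Z_i$ was created. So $v$ can always be chosen.
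\end{proof}

\section{The almost covering lemma}\label{sec:cover}

Throughout this section $R$ is a digraph with vertex set $V$. Write $u\sim v$ if both $uv$ and $vu$ are edges. Let $\Gamma$ be the graph of these pairs, and $\Gamma(v)$ the neighborhood of $v$ in it. In this section, the words \emph{adjacent}, \emph{neighbor}, \emph{triangle}, \emph{$4$-cycle} and \emph{complete to} refer to $\Gamma$.

Following the multigraph viewpoint of~\cite{CDMT}, we define a symmetric matrix $M$ by
\[
M(u,v):=2-(\text{number of edges of $R$ between $u$ and $v$}).
\]
Thus $M(v,v)=2$, and $M(u,v)=0$ exactly when $u\sim v$. A set is \emph{semicomplete} if $M(u,v)\le1$ for all distinct $u,v$ in it. By R\'edei's theorem, every non-empty semicomplete set is spanned by a directed path. When $M(u,v)\le1$, we write $[uv]$ for the sequence $uv$ or $vu$, chosen so that it is an edge of $R$.

\subsection{Profiles of closed walks}

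For a closed walk $C$, let $f_C(v)$ be the proportion of its terms that equal $v$.

\begin{definition}
An \emph{$r$-profile} is a convex combination of vectors $rf_C$, where $C$ ranges over the closed $(r-1)$-walks of $R$.
\end{definition}

The entries of an $r$-profile lie in $[0,1]$ and sum to $r$. For every vertex $v$, the vector $\one_v$ is a $1$-profile. If the same block of $k$ consecutive terms occurs twice on a closed $k$-walk, then the walk splits into two shorter closed $k$-walks. Hence, for $k\ge1$, the $(k+1)$-profiles form a polytope generated by closed $k$-walks of length at most $|V|^k$.

\begin{lemma}\label{lem:profiles}
The following hold.
\begin{enumerate}[label={\rm(P\arabic*)}]
\item If $\tau$ is an $r$-profile, $\tau'$ is an $r'$-profile, and the support of $\tau$ is complete to that of $\tau'$, then $\tau+\tau'$ is an $(r+r')$-profile.
\item If $X\ne\emptyset$ is semicomplete and $z$ is complete to $X$, then $\frac2{|X|+1}\one_{X+z}$ is a $2$-profile.
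\item If $X$ and $Y$ are $3$-sets, each spanned by a transitive tournament in $R$, and $X$ is complete to $Y$, then $\frac23\one_{X\cup Y}$ is a $4$-profile.
\end{enumerate}
\end{lemma}

\begin{proof}
For (P1) it suffices to consider $\tau=rf_C$ and $\tau'=r'f_{C'}$. Take alternately the next $r$ terms of $C$ and the next $r'$ terms of $C'$. The resulting sequence is periodic. Any $r+r'$ consecutive terms consist of $r$ consecutive terms of $C$ and $r'$ consecutive terms of $C'$, so it is an $(r+r'-1)$-walk. For (P2), use $z$ to close a spanning directed path of $X$. For (P3), list $X$ and then $Y$, each in transitive order.
\end{proof}

Note that a semicomplete $3$-set containing an adjacent pair is spanned by a transitive tournament. We call a $3$-set \emph{cyclic} if it is spanned by a directed cycle.

\subsection{Dominating profiles}

A \emph{wheel} consists of a vertex, its \emph{hub}, and a $4$-cycle $v_1v_2v_3v_4$ in the neighborhood of the hub with $M(v_1,v_3),M(v_2,v_4)\le1$. Call $S\subseteq V$ \emph{sparse} if it contains no wheel and $\Gamma[S]$ contains no $K_4$. Call $S$ \emph{reduced} if it is semicomplete and $\Gamma[S]$ has no induced matching with two edges.

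A $4$-profile $\tau$ \emph{dominates} $v$ if $(M\tau)(v)\ge2$. Since $(M\tau)(v)\ge4+\tau(v)-\tau(\Gamma(v))$, this holds whenever
\begin{equation}\label{eq:dom}
\tau(\Gamma(v))-\tau(v)\le2 .
\end{equation}
It also holds whenever $\tau(v)=1$.

\begin{lemma}\label{lem:dom}
Let $S$ be sparse and reduced, and suppose that $S+z$ is not sparse. Then some $4$-profile supported on $S+z$ dominates every vertex of $S$.
\end{lemma}

\begin{proof}
As $S$ is sparse and semicomplete, we have:
\begin{enumerate}[label={\rm(S\arabic*)}]
\item no vertex of $S$ is complete to a triangle in $S$;
\item no vertex of $S$ is complete to a $4$-cycle in $S$.
\end{enumerate}
We will often use the following consequence.
\begin{enumerate}[label={\rm(S3)}]
\item Let $a,b\in S$ be adjacent, let $X\subseteq S$ be complete to $\{a,b\}$, and let $v\in S\setminus\{a,b\}$. If $v$ is adjacent to both of $a,b$, then it has no neighbor in $X$. If it is adjacent to one of them, then it has at most one neighbor in $X$.
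\end{enumerate}
Indeed, the first part is (S1). For the second, if $v\sim a$ has neighbors $x,x'\in X$, then $a$ is complete to the $4$-cycle $vxbx'$.

Put $N:=\Gamma(z)\cap S$. Below, $v$ always denotes a vertex of $S$.

\medskip
\noindent\textbf{Case 1: some adjacent $a,b\in N$ have at least three common neighbors in $N$.}
Let $X$ be the set of these common neighbors and $m:=|X|$. By (P1) and (P2),
\[
\tau:=\one_a+\one_b+\tfrac2{m+1}\one_{X+z}
\]
is a $4$-profile. It dominates $a$ and $b$, so let $v\ne a,b$. If $v$ is adjacent to both, then it has no neighbor in $X$. Moreover, $v\sim z$ only if $v\in X$, and then $\tau(v)=\tau(z)$. If $v$ is adjacent to exactly one of $a,b$, then $\tau(\Gamma(v))\le1+\frac4{m+1}\le2$ by (S3). If it is adjacent to neither, then $\tau(\Gamma(v))\le2$. So \eqref{eq:dom} holds in each case.

\medskip
\noindent\textbf{Case 2: $N$ contains a triangle, and Case 1 does not apply.}
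For each triangle $I\subseteq N$, let $X_I$ be the set of vertices of $N\setminus I$ with exactly two neighbors in $I$. For $x\in X_I$, let $u(x)$ be its non-neighbor in $I$, and put $I_x:=I-u(x)+x$. The vertices $u(x)$ are distinct since Case~1 does not apply, so $d_I:=|X_I|\le3$. The set $I_x$ is a triangle in $N$, and $(I,x)\mapsto(I_x,u(x))$ is an involution on the pairs with $x\in X_I$.

Fix $I$ and write $d:=d_I$. Let $x_1\dots x_d$ be a directed path spanning $X_I$, and put $u_j:=u(x_j)$. Consider the cyclic sequence
\begin{align*}
&z &&\text{if }d=0,\\
&[x_1u_1]\,z&&\text{if }d=1,\\
&[x_1u_1]\,[x_2u_2]\,u_1\,z\,u_2&&\text{if }d=2,\\
&[x_1u_1]\,u_3\,[x_2u_2]\,u_1\,[x_3u_3]\,u_2\,u_1\,z\,u_3\,u_2&&\text{if }d=3.
\end{align*}
The only pairs of distinct vertices here that may be non-adjacent are $x_j,u_j$ and $x_i,x_j$. The block $[x_ju_j]$ and the other occurrences of $u_j$ are separated from each other by at least $d$ terms. Also, $x_j$ lies among the $d$ terms after $x_i$ only if $j=i+1$. So the sequence is a closed $d$-walk. Its length is $L_I:=d^2+d+1$, and it contains each $u_j$ exactly $d$ times.

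Using (P1), add the other $3-d$ vertices of $I$ with weight $1$. This gives a $4$-profile $\tau_I$, and comparing coordinates shows that
\begin{equation}\label{eq:star}
L_I\tau_I=\one_{I+z}+\sum_{x\in X_I}\big(\one_{I_x+z}+d_I\one_{I+x}\big).
\end{equation}
We claim that the average of the $\tau_I$, with weights proportional to $L_I$, dominates every $v$. Put $\sigma(W):=(M\one_W)(v)-2$. The coefficients on the right of \eqref{eq:star} sum to $L_I$. Using the involution, we get
\begin{equation}\label{eq:sum}
\sum_IL_I\big((M\tau_I)(v)-2\big)=\sum_I(d_I+1)\,\sigma(I+z)+\sum_I\sum_{x\in X_I}d_I\,\sigma(I+x).
\end{equation}
By (S3), a vertex of $S$ outside $I+x$ has at most two neighbors in $I+x$. Hence $\sigma(I+x)\ge0$ always. By (S1), we have $\sigma(I+z)<0$ only if $v\in X_I$. In that case $\sigma(I+z)=-1$ and $\sigma(I+v)=1$. So the pairs $(I,v)$ and $(I_v,u(v))$ contribute $d_I+d_{I_v}\ge d_I+1$ to the last sum. Different triangles $I$ give different sets $I+v$, and hence different pairs. Thus \eqref{eq:sum} is non-negative, as claimed.

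\medskip
\noindent\textbf{Case 3: $N$ contains no triangle and no $4$-cycle.}
Then $z$ lies on the $4$-cycle of a wheel in $S+z$. Let $z'$ be the vertex opposite to $z$ on this cycle. We have $M(z,z')=1$, since $N$ has no triangle. The graph $J:=\Gamma[N\cap\Gamma(z')]$ has a vertex of degree at least two, namely the hub.

Let $h$ be any vertex of $J$ whose neighborhood $X$ in $J$ has size $m\ge2$, and put $j:=\lfloor m/2\rfloor$. For a $2j$-subset of $X$ with spanning directed path $x_1\dots x_{2j}$, the sequence
\[
[zz']\,x_1x_2\;z'x_3x_4\;\dots\;z'x_{2j-1}x_{2j}
\]
is a closed $2$-walk of length $3j+1$. Average over the $2j$-subsets and add $h$ using (P1). With $\theta:=3/(3j+1)$ and $\beta:=2j\theta/m$, we obtain the $4$-profile
\[
\tau_h:=\one_h+\theta\one_z+(1-\theta/3)\one_{z'}+\beta\one_X .
\]
Here $2\theta/3\le\beta\le\theta$ and $\tau_h(X)=2-2\theta/3$. This profile dominates $h$. The left side of \eqref{eq:dom} is $2-\theta/3$ for $v=z'$, and $2+2\theta/3-\beta\le2$ for $v\in X$. For any other $v$ there are four possibilities.
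\begin{itemize}
\item If $v$ has no neighbor in $X$, then it has at most two neighbors in the support, since $v\notin X$.
\item If $v\sim h$ and $v$ has a neighbor in $X$, then $v\not\sim z$ as $N$ has no triangle. By (S3), $v\not\sim z'$ and $v$ has only one neighbor in $X$.
\item If $v\not\sim h$ and $v$ has at least two neighbors in $X$, then $v\not\sim z$ as $N$ has no $4$-cycle. By (S3), $v\not\sim z'$.
\item If $v\not\sim h$ and $v$ has exactly one neighbor in $X$, then $\tau_h(\Gamma(v))\le1+2\theta/3+\beta$.
\end{itemize}
In the first three cases $\tau_h(\Gamma(v))\le2$. The bound in the last case is $9/4$ for $m=2$, is $2$ for $m=3$, and is at most $12/7$ for $m\ge4$. So we are done if $J$ has a vertex of degree at least three.

Otherwise, average $\tau_h$ over all vertices $h$ of degree two in $J$. If \eqref{eq:dom} fails for $\tau_h$ and $v$, then it fails by $1/4$, and $J$ contains a path $vxh$. For $\tau_x$ and $v$, the left side of \eqref{eq:dom} is $7/4$. Since $v$ and $x$ determine $h$, the average satisfies \eqref{eq:dom} for every $v$.

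\medskip
From now on we may assume that $N$ contains a $4$-cycle but no triangle.

\medskip
\noindent\textbf{Case 4: $S$ contains $3$-sets $X$ and $Y=\{a,b,c\}$ with $X$ complete to $Y$ and $a\sim b$.}
If $X$ is cyclic, then $\one_a+\one_b+\frac23\one_X$ is a $4$-profile by (P1). It dominates $S$ by (S3).

Otherwise $\frac23\one_{X\cup Y}$ is a $4$-profile by (P3). By (S3), $c$ is adjacent to neither $a$ nor $b$. So $a$ and $b$ have four neighbors each in $X\cup Y$, and they satisfy \eqref{eq:dom}. Every other $v$ has at most three neighbors in $X\cup Y$. If $v$ is adjacent to $a$ or $b$, this follows from (S3). If not, then $v\not\sim c$, as otherwise $ab,cv$ would be an induced matching. So \eqref{eq:dom} holds.

\medskip
\noindent\textbf{Case 5: $\Gamma[N]$ contains $K_{2,3}$, and Case 4 does not apply.}
Take a $3$-set $X\subseteq N$ whose set $Y$ of common neighbors in $N$ has size $m\ge2$. If possible, choose $X$ to be cyclic. As $N$ has no triangle, neither $X$ nor $Y$ contains an adjacent pair.

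Suppose that $v\notin X\cup Y$ has a neighbor in $X$. We claim that $v$ has at most three neighbors in $(X\cup Y)+z$. If $v\in N$, then it has no neighbor in $Y$ and at most two in $X$. If $v\notin N$ has at least four neighbors in $X\cup Y$, then by (S2) it has three neighbors in one of $X,Y$ and exactly one, say $a$, in the other. Let $c$ be another vertex on the same side as $a$. Then $\{v,a,c\}$ is complete to those three neighbors, so Case~4 applies. This proves the claim.

If $X$ is cyclic, then $\tau:=\frac23\one_X+\frac2{m+1}\one_{Y+z}$ is a $4$-profile by (P1) and (P2). If $X$ is not cyclic and $m=2$, the same vector is a $4$-profile by (P3). In both cases \eqref{eq:dom} is immediate for $v\in Y$ and for vertices with no neighbor in $X$. For the remaining vertices it follows from the claim.

Finally, suppose that $X$ is not cyclic and $m\ge3$. Take a $3$-set $Y'\subseteq Y$. It is not cyclic, by the choice of $X$. So $\frac23\one_{X\cup Y'}$ is a $4$-profile by (P3). By the claim, every $v$ has at most three neighbors in its support.

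\medskip
\noindent\textbf{Case 6: $\Gamma[N]$ contains no $K_{2,3}$.}
Let $acbd$ be a $4$-cycle in $N$. It is induced, and every other vertex of $N$ has at most one neighbor on it. The closed $3$-walk $[ab][cd]z$ gives the $4$-profile with weight $4/5$ on each of its vertices. By \eqref{eq:dom}, this profile dominates the four vertices of the cycle, the rest of $N$, and each vertex of $S\setminus N$ with at most two neighbors on the cycle.

Suppose that $x\in S$ is not dominated. By (S2) and symmetry, we may assume that $x\sim a,b,c$ and $x\not\sim d,z$. Also $\frac45(1+M(x,z))<2$, so $M(x,z)=1$. The non-adjacent pairs in $W:=\{a,b,c,d,x,z\}$ are $ab$ and the consecutive pairs of $zxdc$. Each of these pairs spans exactly one edge of $R$.

Write the sequence $zxdc$, or its reverse, as $p_1p_2p_3p_4$ with $p_2p_3\in E(R)$. Whatever the directions of the other two edges, one of the orders
\[
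p_1p_2p_3p_4,\qquad p_1p_2p_4p_3,\qquad p_2p_1p_3p_4,\qquad p_4p_2p_3p_1
\]
places the head of each of the three edges one or two steps after its tail. Appending $[ab]$ gives a closed $3$-walk, so $\frac23\one_W$ is a $4$-profile.

Each vertex of $W$ has at most four neighbors in $W$, and each vertex of $N\setminus W$ has at most three. Suppose that $v\notin N\cup W$ has four neighbors in $W$. Then either $v$ is adjacent to $a,b$ and two of $c,d,x$, contradicting (S2), or $v$ is adjacent to $c,x$ and one of $a,b$, contradicting (S1). So \eqref{eq:dom} holds for every $v$.
\end{proof}

\subsection{Fractional covers by closed walks}

In the next proof, step (ii) is the symmetrization argument of Motzkin and Straus~\cite{MS}; see~\cite{BES,Sid} for its use with digraphs and multigraphs. The sets $D$ in step (iv) are the almost complete sets studied in~\cite{CDMT}.

\begin{lemma}\label{lem:frac}
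If $R$ has $t$ vertices and $\delta(R)>3t/2$, then $\frac4t\one_V$ is a $4$-profile.
\end{lemma}

\begin{proof}
Suppose not. The $4$-profiles form a polytope in the hyperplane of vectors with sum $4$. By the separation theorem there is $w\in\mathbb R^V$ such that
\begin{equation}\label{eq:w}
\sum_{v\in V}w(v)=0\qquad\text{and}\qquad\langle w,\tau\rangle\ge1\ \text{ for every $4$-profile }\tau .
\end{equation}
For $c\ge0$ and $y\in\mathbb R_{\ge0}^V$, define
\[
\Phi_c(y):=c|y|-\langle w,y\rangle-\tfrac12\langle My,y\rangle .
\]
The non-negative vectors with sparse support form a closed set, and $\langle My,y\rangle\ge2\langle y,y\rangle$ for such vectors. So $\Phi_c$ attains a maximum on this set. Let $y_c$ be a maximizer whose support $S_c$ is as small as possible. We record four properties.

\smallskip
(i) \emph{$(My_c)(v)=c-w(v)$ for all $v\in S_c$.} Indeed, the partial derivative of $\Phi_c$ in such a coordinate vanishes at $y_c$.

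\smallskip
(ii) \emph{$S_c$ is reduced.} If $M(a,b)=2$ for distinct $a,b\in S_c$, put $g:=\one_a-\one_b$. If $S_c$ is semicomplete and $ab,a'b'$ is an induced matching in $\Gamma[S_c]$, put $g:=\one_a+\one_b-\one_{a'}-\one_{b'}$. In both cases $\langle Mg,g\rangle=0$. Together with (i), this shows that $\Phi_c$ is constant on the line through $y_c$ in direction $g$. Moving along this line until a coordinate vanishes gives a maximizer with smaller support, a contradiction.

\smallskip
(iii) \emph{$|y_{c'}|\le|y_c|$ for $c'<c$.} Adding $\Phi_c(y_c)\ge\Phi_c(y_{c'})$ and $\Phi_{c'}(y_{c'})\ge\Phi_{c'}(y_c)$ gives $(c-c')(|y_c|-|y_{c'}|)\ge0$.

\smallskip
(iv) \emph{$|y_c|\le2c+2\|w\|_\infty$.} Among the sets $D\subseteq S_c$ whose non-adjacent pairs form a matching, choose a largest one, and subject to this one with fewest non-adjacent pairs. Five such vertices would contain a wheel, so $|D|\le4$. Suppose that $v\in S_c\setminus D$ has at most one non-neighbor in $D$. If it has a non-neighbor covered by the matching, then exchanging that vertex for $v$ makes the matching smaller. Otherwise $v$ can be added to $D$. Both are impossible, so $M\one_D\ge2$ on $S_c$. By (i),
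\[
2|y_c|\le\langle y_c,M\one_D\rangle=\sum_{v\in D}(c-w(v))\le4c+4\|w\|_\infty .
\]

\smallskip
Each column sum of $M$ is at most $2t-\delta(R)<t/2$. Choose $\gamma>0$ so that these sums are all at most $t/(2+\gamma)$. We prove by induction that
\begin{equation}\label{eq:growth}
|y_c|\ge(2+\gamma)c\qquad\text{for }c=0,\tfrac15,\tfrac25,\dots .
\end{equation}
For large $c$ this contradicts (iv).

The case $c=0$ is trivial. For $c>0$, the induction hypothesis and (iii) give $|y_c|\ge2c-\frac25$. Suppose that $(My_c)(z)<c-w(z)$ for some $z\in V$. Increasing the $z$-coordinate of $y_c$ slightly increases $\Phi_c$, so $S_c+z$ is not sparse. Let $\tau$ be the profile given by Lemma~\ref{lem:dom}. On its support we have $c-w\ge My_c$. Hence, by \eqref{eq:w},
\[
4c-1\ge\langle c\one_V-w,\tau\rangle\ge\langle My_c,\tau\rangle=\langle y_c,M\tau\rangle\ge2|y_c|\ge4c-\tfrac45,
\]
which is false. So $My_c\ge c-w$ on all of $V$. Averaging over $V$ gives $|y_c|/(2+\gamma)\ge c$, which is \eqref{eq:growth}.
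\end{proof}

\begin{corollary}\label{cor:frac}
Let $k\in\{2,3\}$, and let $R$ have $t\ge4$ vertices and $\delta(R)>\frac{2k}{k+1}t+1$. Then there are at most $t$ closed $k$-walks $C_i$, each of length at most $t^k$, and weights $\lambda_i\ge0$ such that $\sum_i\lambda_in_i(v)=1$ for all $v\in V$. Here $n_i(v)$ is the number of occurrences of $v$ on $C_i$.
\end{corollary}

\begin{proof}
By splitting long walks and applying Carath\'eodory's theorem, we may ignore the bounds on the number and the lengths of the walks. For $k=3$ the statement is then Lemma~\ref{lem:frac}.

For $k=2$, add a set $A$ of new vertices, with $t/3-1\le|A|<t/3$, that spans no edges and is joined in both directions to all of $V$. The new digraph has minimum total degree greater than $\frac32(t+|A|)$, so Lemma~\ref{lem:frac} applies to it. Any four consecutive terms of a $3$-walk include at most one vertex of $A$. Deleting the vertices of $A$ therefore turns closed $3$-walks into closed $2$-walks of $R$, and the result follows.
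\end{proof}

\subsection{Proof of Theorem~\ref{thm:cover}}
We may assume that $\eta<1$. Choose $1/t_0\ll\eps\ll d\ll\eta$, let $T$ be given by Lemma~\ref{lem:reg}, and let $n$ be large. The lemma gives sets $V_1,\dots,V_t$ of some size $m$, and a digraph $R$ with $\delta(R)>\frac{2k}{k+1}t+1$. Take $C_i$ and $\lambda_i$ from Corollary~\ref{cor:frac}. Let $W_i$ be the $k$-walk that goes around $C_i$ exactly $\lfloor(1-\eta/2)\lambda_im\rfloor$ times. Together these walks visit each vertex of $R$ at most $(1-\eta/2)m$ times. Their total length is at least $(1-\eta/2)tm-t^{k+1}\ge(1-\eta)n$. Lemma~\ref{lem:embed} turns them into at most $T$ disjoint $k$-paths in $G$.\qed

\section{The absorbing and connecting lemmas}\label{sec:con}

\subsection{The absorbing lemma}
An \emph{absorber for $v$} is a $3$-path $a_1a_2a_3b_1b_2b_3$ such that $a_1a_2a_3vb_1b_2b_3$ is also a $3$-path.

\begin{lemma}\label{lem:abs}
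Let $1/n\ll\eta$, and let $G$ be an $n$-vertex digraph with $\delta^0(G)\ge(3/4+\eta)n$. Then every vertex $v$ has at least $(\eta n)^6$ absorbers.
\end{lemma}

\begin{proof}
Choose the vertices in the order $a_3,b_1,a_2,b_2,a_1,b_3$. Each must lie in at most four prescribed in- or out-neighborhoods, counting that of $v$. So there are at least $4\eta n-6$ choices for each.
\end{proof}

\subsection{Connecting by walks}
In this subsection $R$ is a digraph on $V$ with $\delta^0(R)>3|V|/4$. For $X\subseteq V$ and a function $f$ on $X$, write
\[
\mu(X):=\frac{4|X|}{|V|}\qquad\text{and}\qquad\int_Xf:=\frac4{|V|}\sum_{x\in X}f(x).
\]
The sets $F^+(v):=V\setminus N^+(v)$ and $F^-(v):=V\setminus N^-(v)$ have measure less than $1$, while $\mu(V)=4$.

If $A$ and $B$ are non-empty and there is no edge from $A$ to $B$, then $\mu(A),\mu(B)<1$. The next lemma shows that such pairs cannot cover a set of measure between $2$ and $3$ without waste. The greedy choice in its proof resembles the one used for fractional matchings by Keevash and Mycroft~\cite{KM}.

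\begin{lemma}\label{lem:waste}
Let $T\subseteq V$ with $2<\mu(T)<3$. For each $i$ in a finite set $\mathcal I$, let $A_i\subseteq V$ and $B_i\subseteq T$ be sets with no edge from $A_i$ to $B_i$. If every vertex of $T$ lies in at least $m$ of the $B_i$, then
\[
\sum_{i\in\mathcal I}\big(1-\mu(A_i)\mu(B_i)\big)\ge(3-\mu(T))\,m .
\]
\end{lemma}

\begin{proof}
For $y\in T$ put $g(y):=\sum_{i:\,y\in B_i}\mu(A_i)$, so that $\int_Tg=\sum_i\mu(A_i)\mu(B_i)$. The sets $A_i$ with $y\in B_i$ all lie in $F^-(y)$, which has measure less than $1$. So some vertex $x(y)$ lies in at least $g(y)$ of them.

For $j=1,2,3$ in turn, let $y_j$ maximize $g$ on $T\setminus\bigcup_{l<j}F^+(x_l)$, and put $x_j:=x(y_j)$. This is possible as $\mu(T)>2$. Define
\[
\mathcal I_j:=\{i:x_j\in A_i,\ y_j\in B_i\}\quad(j=1,2),\qquad\mathcal I_3:=\{i:y_3\in B_i\}.
\]
Then $|\mathcal I_j|\ge g(y_j)$ for $j=1,2,3$. These three sets are disjoint, because $x_j\in A_i$ implies $B_i\subseteq F^+(x_j)$. On $T$ we have
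\[
g\le g(y_3)+\sum_{j=1}^2\big(g(y_j)-g(y_3)\big)\one_{F^+(x_j)} .
\]
Therefore
\[
\int_Tg\le g(y_1)+g(y_2)+(\mu(T)-2)g(y_3)\le|\mathcal I|-(3-\mu(T))|\mathcal I_3| .
\]
The lemma follows, since $|\mathcal I_3|\ge m$.
\end{proof}

\begin{lemma}\label{lem:walk}
For any two ordered triangles in $R$, there is a $3$-walk that starts with the first and ends with the second.
\end{lemma}

\begin{proof}
Suppose not, and let $\mathcal H$ be the set of ordered triangles that can be reached from the first. We use only two facts about $\mathcal H$. It contains some but not all ordered triangles. Also, if $abcd$ is a $3$-walk with $abc\in\mathcal H$, then $bcd\in\mathcal H$.

For an edge $e=ab$, let
\[
A(e):=\{x:xab\in\mathcal H\},\qquad B(e):=\{y:aby\text{ is an ordered triangle not in }\mathcal H\}.
\]
There is no edge from $A(e)$ to $B(e)$. Call $e$ \emph{mixed} if both sets are non-empty; then both have measure less than $1$. Define
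\[
\psi(e):=\begin{cases}
1&\text{if }B(e)=\emptyset,\\
-1&\text{if }A(e)=\emptyset,\\
\frac12\big(\mu(A(e))-\mu(B(e))\big)&\text{if $e$ is mixed},
\end{cases}
\]
choosing either sign if both sets are empty. Thus $e$ is mixed exactly when $|\psi(e)|<1$. For $u\in V$, let
\[
\Delta(u):=\int_{y\in N^+(u)}\psi(uy)-\int_{x\in N^-(u)}\psi(xu).
\]
Clearly $\sum_u\Delta(u)=0$. We obtain a contradiction by showing that $\Delta(u)>0$ for every $u$.

The setting has a symmetry: reverse all edges and ordered triangles, and replace $\mathcal H$ by its complement. This exchanges $A$ with $B$, replaces $\psi$ by $-\psi$, and preserves $\Delta$.

Fix $u$, and put
\[
S:=\{x\in N^-(u):\psi(xu)\ne-1\},\qquad T:=\{y\in N^+(u):\psi(uy)\ne1\}.
\]
Let $S_1$ be the set of $x\in S$ with $xu$ mixed, and $T_1$ the set of $y\in T$ with $uy$ mixed. Write $s:=\mu(S)$ and $t:=\mu(T)$. By symmetry we may assume that $s\le t$. From the definitions,
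\begin{equation}\label{eq:Delta}
\Delta(u)=\mu(N^+(u))+\mu(N^-(u))-2s-2t+P+Q,
\end{equation}
where
\[
P:=\int_{y\in T_1}\big(1+\psi(uy)\big),\qquad Q:=\int_{x\in S_1}\big(1-\psi(xu)\big).
\]

\begin{claim}\label{clm:pure}
$\mu(T\setminus T_1)\le2$.
\end{claim}

\begin{proof}
No four of the sets $F^\pm(v)$ cover $V$. So we can extend a member of $\mathcal H$ by three vertices of $N^-(u)$, and then by $u$, to get a $3$-walk. Hence $abu\in\mathcal H$ for some $a,b$. If $y$ is a common out-neighbor of $a,b,u$, then $b\in A(uy)$. But $A(uy)=\emptyset$ for $y\in T\setminus T_1$. So $T\setminus T_1\subseteq F^+(a)\cup F^+(b)$.
\end{proof}

For $x\in S_1$ and $y\in T_1$, define the following numbers in $[0,1]$:
\[
\alpha_x:=\mu(A(xu)),\quad\beta_x:=\mu(B(xu)\cap T),\quad\alpha'_y:=\mu(A(uy)\cap S),\quad\beta'_y:=\mu(B(uy)).
\]
Since $(1-\alpha_x)(1-\beta_x)\ge0$, we have
\[
1-\psi(xu)\ge1+\tfrac12(\beta_x-\alpha_x)\ge\beta_x+\tfrac12(1-\alpha_x\beta_x).
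\]
The analogous bound holds for $1+\psi(uy)$. Setting $p:=\int_{T_1}\alpha'_y$ and $q:=\int_{S_1}\beta_x$, we get
\begin{equation}\label{eq:PQ}
P\ge p+\frac12\int_{T_1}(1-\alpha'_y\beta'_y),\qquad Q\ge q+\frac12\int_{S_1}(1-\alpha_x\beta_x).
\end{equation}

Let $xy$ be an edge with $x\in S$ and $y\in T$. Then $xuy$ is an ordered triangle. According to whether or not it lies in $\mathcal H$,
\begin{equation}\label{eq:alt}
\text{either }\ y\in T_1\text{ and }x\in A(uy),\qquad\text{or }\ x\in S_1\text{ and }y\in B(xu).
\end{equation}
The out-neighbors in $T$ of any vertex have measure at least $t-1$. So
\begin{equation}\label{eq:pq}
P+Q\ge p+q\ge s(t-1).
\end{equation}
We now apply \eqref{eq:Delta}, using $\mu(N^-(u))>3$ and $\mu(N^+(u))\ge\max\{3,t\}$.

\medskip
\noindent\textbf{Case 1: $t\ge3$ and $s\ge1$.} By \eqref{eq:pq},
\[
\Delta(u)>3-t-2s+s(t-1)=(s-1)(t-3)\ge0 .
\]

\noindent\textbf{Case 2: $t\ge3$ and $s<1$.} Put $t_0:=\mu(T\setminus T_1)$. As $\beta'_y\le1$, \eqref{eq:PQ} gives $2P\ge t-t_0+p$. Every edge from $S$ to $T\setminus T_1$ satisfies the second alternative in \eqref{eq:alt}, so $q\ge s(t_0-1)$. By \eqref{eq:pq} and Claim~\ref{clm:pure},
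\[
2(P+Q)\ge t-t_0+(p+q)+q\ge t-t_0+s(t+t_0-2)\ge t-2+st .
\]
Hence $2\Delta(u)>6-2t-4s+(t-2+st)=(4-t)(1-s)\ge0$.

\medskip
\noindent\textbf{Case 3: $t<3$ and $s\le2$.} By \eqref{eq:pq},
\[
\Delta(u)>6-2s-2t+s(t-1)=(2-s)(3-t)\ge0 .
\]

\noindent\textbf{Case 4: $2<s\le t<3$.} Let $y\in T$. Either $uy$ is mixed or $A(uy)$ is empty, so $S\setminus(F^-(y)\cup A(uy))$ has measure at least $s-2$. By \eqref{eq:alt}, each $x$ in this set lies in $S_1$ and satisfies $y\in B(xu)$. Apply Lemma~\ref{lem:waste} to the pairs $(A(xu),B(xu)\cap T)$ for $x\in S_1$, with $m=(s-2)|V|/4$. This gives
\[
\int_{S_1}(1-\alpha_x\beta_x)\ge(3-t)(s-2).
\]
The same argument with all edges reversed gives
\[
\int_{T_1}(1-\alpha'_y\beta'_y)\ge(3-s)(t-2)\ge(3-t)(s-2).
\]
By \eqref{eq:PQ} and \eqref{eq:pq}, we conclude that
\[
\Delta(u)>6-2s-2t+s(t-1)+(3-t)(s-2)=0 .\qedhere
\]
\end{proof}

\subsection{The connecting lemma}
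To pass from walks to short paths, we apply Lemma~\ref{lem:walk} to a random sample of bounded size. We then blow up the sample by the convexity argument of Erd\H{o}s~\cite{Erd}.

\begin{lemma}\label{lem:con}
For every $\eta>0$ there are $L,n_0\in\mathbb N$ with the following property. Let $G$ be a digraph on $n\ge n_0$ vertices with $\delta^0(G)\ge(3/4+\eta)n$, and let $X,Y$ be disjoint ordered triangles in $G$. Then $G$ contains a $3$-path of length at most $L$ that starts with $X$ and ends with $Y$.
\end{lemma}

\begin{proof}
Let $1/n\ll1/m\ll\eta$ and $b:=m^3+2$. The \emph{type} of $(v_1,\dots,v_m)\in V(G)^m$ is the digraph on $X\cup Y\cup[m]$ whose edges are inherited from $G$, with $i$ standing for $v_i$. Choose the $v_i$ independently and uniformly. By Chernoff's bound, with probability at least $1/2$ every vertex of the type has more than $3m/4$ out-neighbors and more than $3m/4$ in-neighbors in $[m]$. Fix a type $R$ with this property that occurs with probability at least $\rho:=2^{-1-(m+6)^2}$.

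In $R$, extend $X$ forwards and $Y$ backwards by three vertices of $[m]$ each. By Lemma~\ref{lem:walk}, the two new ordered triangles are joined by a $3$-walk inside $[m]$. A shortest such walk has length at most $b$. So $R$ contains a $3$-walk $XWY$, where $W$ has at most $b$ terms, all in $[m]$.

Now choose vertices $v_{i,j}$, for $i\in[m]$ and $j\in[b]$, independently and uniformly. Apply Jensen's inequality once for each $i$. It shows that, with probability at least $\rho^{b^m}$, all $b^m$ tuples $(v_{1,j_1},\dots,v_{m,j_m})$ have type $R$. The probability that two chosen vertices coincide, or that one lies in $X\cup Y$, is $O(1/n)$. So there is an outcome with the first property and no such coincidence. Replacing the $j$th occurrence of $i$ in $W$ by $v_{i,j}$ gives the required $3$-path, with $L:=b+6$.
\end{proof}

\section{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:square}}\label{sec:proof}

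\subsection{Proof of Theorem~\ref{thm:main}}
Choose constants
\[
1/n\ll1/T\ll\gamma\ll1/L\ll\eta ,
\]
where $L$ is as in Lemma~\ref{lem:con} for $\eta/4$, and $T$ is as in Theorem~\ref{thm:cover} for $k=3$ and $\gamma^2/4$.

\smallskip
\textbf{Constructing the absorbing path.}
Select each $3$-path of length six independently with probability $\gamma n^{-5}$. By Lemma~\ref{lem:abs} and Chernoff's bound, with probability $1-o(1)$ at most $2\gamma n$ paths are selected and every vertex has at least $\eta^6\gamma n/2$ selected absorbers. The expected number of intersecting pairs of selected paths is at most $36\gamma^2n$. So with probability at least $1/2$ there are at most $72\gamma^2n$ such pairs. Fix an outcome with all these properties, and delete one path from each intersecting pair. We are left with at most $2\gamma n$ disjoint paths, which include at least $\gamma^2n$ absorbers for each vertex.

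Join these paths one after another using Lemma~\ref{lem:con}. At each step, apply the lemma after deleting all vertices of the paths and of earlier connections, apart from the two ordered triangles being joined. At most $3\gamma Ln$ vertices are deleted, so the degree condition holds. We obtain a $3$-path $P_A$ on at most $3\gamma Ln$ vertices. Any set of at most $\gamma^2n$ other vertices can be inserted into $P_A$, using a different absorber for each. This does not change the first three or the last three vertices of $P_A$.

\smallskip
\textbf{Choosing a reservoir.}
Let $\mathfrak R\subseteq V(G)\setminus V(P_A)$ be a random set of size $\gamma^2n/2$. By Chernoff's bound for the hypergeometric distribution, we may fix $\mathfrak R$ so that every vertex of $G$ has at least $(3/4+\eta/2)|\mathfrak R|$ out-neighbors in $\mathfrak R$, and at least as many in-neighbors there.

\smallskip
\textbf{Covering and absorbing.}
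Let $G'$ be obtained from $G$ by deleting $V(P_A)\cup\mathfrak R$. Then $\delta(G')\ge(3/2+\eta)|V(G')|$. By Theorem~\ref{thm:cover}, at most $T$ disjoint $3$-paths cover all but at most $\gamma^2n/4$ vertices of $G'$. Discard those with fewer than six vertices.

Arrange the remaining paths and $P_A$ cyclically, and join the end of each to the start of the next. For each connection, apply Lemma~\ref{lem:con} to the digraph induced by the two ordered triangles and the unused part of $\mathfrak R$. In total at most $(T+1)L$ vertices of $\mathfrak R$ are used, so the degree condition always holds.

The result is the cube of a cycle that contains $P_A$. It misses at most $\gamma^2n/4+5T+|\mathfrak R|\le\gamma^2n$ vertices. Inserting these into $P_A$ gives the cube of a Hamilton cycle.\qed

\subsection{Proof of Corollary~\ref{cor:square}}
We may assume that $\eta<1/3$. Add to $G$ a set $A$ of $(1/3-\eta)n$ new vertices that spans no edges and is joined in both directions to $V(G)$. The new digraph has $n':=(4/3-\eta)n$ vertices and minimum semi-degree at least $n\ge(3/4+\eta/2)n'$. By Theorem~\ref{thm:main} it contains the cube of a Hamilton cycle. Any four consecutive vertices of this cycle include at most one vertex of $A$. Deleting $A$ therefore leaves the square of a Hamilton cycle in $G$.\qed

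\section{Further discussion}\label{sec:conc}

The restriction to $k\le3$ enters in two places. The first is the case analysis in Lemma~\ref{lem:dom}. The optimization argument in Lemma~\ref{lem:frac} is not specific to cubes, but we do not know the right notion of a sparse set for larger $k$. The second is Claim~\ref{clm:pure}, which uses the fact that every single vertex can be reached. For general $k$, the vertex $u$ would be replaced by a sequence of $k-2$ vertices, and a greedy argument no longer shows that every such sequence can be reached.

In our proof the semi-degree condition is used only for absorbing and connecting. This suggests the following step towards Question~\ref{ques}.

\begin{question}
Does Theorem~\ref{thm:cover} hold for every $k$?
\end{question}

The paths in Theorem~\ref{thm:cover} cannot in general be joined into one cycle, by the construction in~\cite[Proposition~3.1]{DHLMPT}. It would be interesting to know whether the same total degree condition forces the square or the cube of a Hamilton \emph{path}. Finally, Lemmas~\ref{lem:frac} and~\ref{lem:walk} have no error terms, which may help in removing the term $\eta n$ from Theorem~\ref{thm:main}.

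\end{document}
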